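\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\PlGH}{\mathrm{Pl\text{-}GH}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Edge}{\mathcal{E}}
\newcommand{\Vertex}{\mathcal{V}}
\newcommand{\Log}{\mathcal{L}}
\newcommand{\T}{\mathsf{T}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\title{Planar Graph Homomorphisms:\\ A Short Proof of the Diagonal-Distinct Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\PlGH(M)$ be the problem of counting homomorphisms from a planar graph,
weighted by a symmetric non-negative real matrix $M$. Cai, Maran and Young
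determined its complexity when the diagonal entries of $M$ are pairwise
distinct, and more generally when planar edge gadgets can tell any two of them
apart. We give a short proof of both dichotomies, for all domain sizes and
arbitrary real entries. Every hard case follows from one reduction from
counting independent sets in planar graphs, and the \#P-hardness of that
problem is the only complexity result we quote.
\end{abstract}

\section{Introduction}

A symmetric $q\times q$ matrix $M$ with non-negative entries describes an
edge-weighted graph on $[q]$, whose vertices we call \emph{colors}. The
weighted number of homomorphisms into it from a multigraph $G=(V,E)$ is
\[
Z_M(G)=\sum_{\sigma:V\to[q]}\ \prod_{(y,z)\in E}M_{\sigma(y)\sigma(z)} .
\]
For unrestricted $G$, the complexity of this sum was settled by Dyer and
Greenhill~\cite{DG} for 0-1 matrices, by Bulatov and Grohe~\cite{BG} for
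non-negative ones, and by Cai, Chen and Lu~\cite{CCL} for complex ones.
We write $\PlGH(M)$ for the problem of computing $Z_M(G)$ on planar $G$.
Planarity brings new tractable cases, through the FKT algorithm~\cite{Kas} and
Valiant's holographic algorithms~\cite{Val}, and it rules out many of the usual
reductions. The case $q=2$ is covered by Guo and Williams~\cite{GW}, and Cai
and Maran studied $q=3$ and $q=4$~\cite{CM3,CM4}.

Cai, Maran and Young~\cite{CMY} proved a dichotomy for every $q$, provided the
diagonal entries of $M$ are distinct or can be separated by planar edge
gadgets. Their proof is an induction on $q$ over positive definite matrices,
with the Boolean dichotomy as its base. The induction step imposes ten
successive conditions on a counterexample and then refutes them. Further
arguments, one of them adapted from~\cite{GCD}, deal with singular matrices
and zero entries. More recently, Cai and Tang~\cite{CT} and Liu and
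Meng~\cite{LM} classified all non-negative matrices, which subsumes this
dichotomy. The former go through the classification of Hamming and Doob
graphs, and also show along the way that a non-constant diagonal makes a
positive matrix of full rank hard. The latter use maximum-entropy matrix
completion and distance geometry.

This paper proves the dichotomies of~\cite{CMY}
(Theorems~\ref{thm:separable} and~\ref{thm:distinct}) directly. There is no
induction on $q$, no spectral interpolation, and no use of the Boolean or
Potts dichotomies. Here is the argument for an entrywise positive,
diagonal-distinct $M$ of rank at least $2$. Consider the real span $\Log$ of
the constants and the entrywise logarithms of gadget signatures. Take a path of
length two and put $n$ loops on its middle vertex. As $n\to\infty$, its
signature is a rank-one matrix times $1+\varepsilon_nv_iv_j+o(\varepsilon_n)$,
where $v$ is a non-constant vector. Since $\Log$ is closed under limits, it
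contains $(v_iv_j)$, and for the same reason it contains every symmetric
quadratic in $v_i$ and $v_j$. After rescaling $v$ to a vector $x$ with minimum
$0$ and maximum $1$, one such quadratic is
\[
x_ix_j+x_i(1-x_i)+x_j(1-x_j).
\]
It is non-negative, and it vanishes exactly when $(x_i,x_j)$ is $(0,0)$,
$(0,1)$ or $(1,0)$. Interpolation counts the colorings that make it vanish on
every edge, and these colorings encode independent sets.
Section~\ref{sec:hard} carries this out, allowing for zero entries, and
Section~\ref{sec:dich} deduces the dichotomies.

Several ingredients come from earlier work. The span of entrywise logarithms,
and the use of its closedness, are due to Cai and Tang~\cite{CT}; we need none
of their structure theory. Recovering the distribution of edge products by
interpolation goes back to~\cite{DG,BG}. Confining one input vertex to a set of
colors is a simple case of the first pinning lemma of~\cite{CCL}; see
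also~\cite[Section~2]{LM}. Loop gadgets, even powers of $M$, and generic
products of separating gadgets all appear in~\cite{CMY}. The quadratic above is
the familiar penalty function for independent sets. Our contribution is to
find this quadratic in $\Log$ (Lemma~\ref{lem:quad}) and to use it in place of
the induction.

\section{Preliminaries}\label{sec:prelim}

Throughout, $M$ is a fixed member of $\Sym_q(\R_{\ge0})$, the set of symmetric
$q\times q$ matrices with non-negative entries. Graphs may have loops and
parallel edges, and $\le$ denotes polynomial-time Turing reducibility. Real
entries are handled as in~\cite{CMY}; see Appendix~\ref{app:model}. We write
$K[B]$ for the principal submatrix of $K$ on a set $B$, and $J$ for an all-ones
matrix. Logarithms of matrices, and products and powers of vectors, are
entrywise.

\subsection{Edge and Vertex Gadgets}

An \emph{edge gadget} is a plane graph with two distinct labeled vertices on
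its outer face. Its \emph{signature} is the matrix whose $(i,j)$ entry is the
sum defining $Z_M$, restricted to colorings that give the labeled vertices the
colors $i$ and $j$. Let $\Edge(M)$ be the set of those signatures that are
symmetric. A \emph{vertex gadget} is a planar graph with one labeled vertex.
Its signature is a vector in $\R_{\ge0}^q$, defined in the same way, and
$\Vertex(M)$ is the set of these vectors.

Substituting a gadget for $K\in\Edge(M)$ for every edge of a planar graph $G$
gives a planar graph on which $Z_M$ equals $Z_K(G)$. Gluing a gadget for
$u\in\Vertex(M)$ to a vertex $z$ preserves planarity and multiplies the weight
of a coloring $\sigma$ by $u_{\sigma(z)}$. The all-ones vector $\mathbf 1$ is
the signature of a single vertex. We use three kinds of construction, in which
$K\in\Edge(M)$ and $u\in\Vertex(M)$.
\begin{enumerate}
\item[(G1)] Both $\Edge(M)$ and $\Vertex(M)$ are closed under entrywise
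products: join two gadgets at their corresponding labeled vertices.
\item[(G2)] A path of length $k\ge1$ gives $M^k\in\Edge(M)$. Two copies of $K$
in series, with $u$ glued in the middle, give $K\diag(u)K\in\Edge(M)$. One copy
of $K$, with $u$ glued to one end and that end unlabeled, gives
$Ku\in\Vertex(M)$.
\item[(G3)] Merging the two labeled vertices of $K$ gives
$(K_{ii})_{i\in[q]}\in\Vertex(M)$. Two disjoint copies of $u$ give
$uu^\T\in\Edge(M)$.
\end{enumerate}

\begin{definition}
The matrix $M$ is \emph{diagonal-distinct} if $M_{ii}\ne M_{jj}$ whenever
$i\ne j$. It is \emph{separable} if for all $i\ne j$ some $K\in\Edge(M)$ has
$K_{ii}\ne K_{jj}$.
\end{definition}

A diagonal-distinct matrix is separable, since $M\in\Edge(M)$.

\begin{lemma}\label{lem:span}
If $M$ is separable, then each standard basis vector $e_i$ is a linear
combination of members of $\Vertex(M)$, with coefficients in the field
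generated by the entries of $M$.
\end{lemma}
\begin{proof}
For each $j\ne i$, (G3) gives $u^{(j)}\in\Vertex(M)$ with
$u^{(j)}_i\ne u^{(j)}_j$. Expand
$e_i=\prod_{j\ne i}(u^{(j)}-u^{(j)}_j\mathbf 1)/(u^{(j)}_i-u^{(j)}_j)$
and apply (G1).
\end{proof}

\subsection{Independent Sets}

Let $I(G;\lambda)=\sum_S\lambda^{|S|}$, where $S$ ranges over the independent
sets of $G$.

\begin{theorem}[Vadhan~\cite{Vad}]\label{thm:vadhan}
Computing $I(G;1)$ for simple planar graphs $G$ is \#P-hard.
\end{theorem}

The extension to other values of $\lambda$ is standard.

\begin{lemma}\label{lem:is}
For each fixed rational $\lambda>0$, computing $I(G;\lambda)$ for planar graphs
$G$ without isolated vertices is \#P-hard.
\end{lemma}
\begin{proof}
Given a simple planar graph $G$ on $n$ vertices, form $G_k$ by attaching $k$
leaves to every vertex. Then
$I(G_k;\lambda)=(1+\lambda)^{kn}\,I\bigl(G;\lambda/(1+\lambda)^k\bigr)$.
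Taking $k=1,\dots,n+1$ evaluates the polynomial $I(G;\cdot)$ at $n+1$ distinct
points. Its degree is at most $n$, so we recover $I(G;1)$.
\end{proof}

\section{Hardness of separable matrices}\label{sec:hard}

Put $N=M^{2q}\in\Edge(M)$. We call $B\subseteq[q]$ a \emph{positive block} if
$N_{ij}>0$ for all $i,j\in B$, and $N_{ij}=0$ for all $i\in B$, $j\notin B$.
In this section we assume that
\begin{equation}\label{eq:hyp}
\text{$M$ is separable and $B$ is a positive block with $\rank N[B]\ge2$.}
\end{equation}

\begin{definition}
Let $\Log$ be the real span of $J$ and of the matrices $\log K[B]$, where $K$
ranges over the members of $\Edge(M)$ that are positive on $B\times B$.
\end{definition}

We first show that the oracle can count the colorings that avoid the support of
any non-negative member of $\Log$.

\begin{lemma}\label{lem:zero}
Let $\Phi\in\Log$ have non-negative entries. Let $H$ be the 0-1 matrix on
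$B\times B$ with $H_{ij}=1$ exactly when $\Phi_{ij}=0$. Then
$\PlGH(H)\le\PlGH(M)$.
\end{lemma}
\begin{proof}
Write $\Phi=c_0J+\sum_{t=1}^r c_t\log K_t[B]$ with $K_1=N$; the coefficient
$c_1$ may be $0$. Since $Z_H$ is multiplicative over components, we may assume
that the input $G=(V,E)$ is connected and has $m\ge1$ edges. For a multiset $T$
of $m$ pairs from $B\times B$, put
\[
y_t(T)=\prod_{(i,j)\in T}(K_t)_{ij},\qquad y(T)=(y_1(T),\dots,y_r(T)).
\]
There are at most $(m+1)^{q^2}$ such multisets, so we can list the set
$Y_t\subset\R_{>0}$ of values of each $y_t$. Orient the edges of $G$
arbitrarily. A coloring $\sigma:V\to B$ then determines the multiset $T_\sigma$
of color pairs on the edges. Let $\#(y)$ be the number of $\sigma:V\to B$ with
$y(T_\sigma)=y$.

\emph{Computing $\#(y)$.} For $n_1,\dots,n_r\ge1$, let $K\in\Edge(M)$ be the
entrywise product of $n_t$ copies of each $K_t$. Substitute $K$ for every edge
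of $G$, and fix $z\in V$. By Lemma~\ref{lem:span}, the indicator vector of $B$
is a fixed linear combination of members of $\Vertex(M)$. Glue each of these
to $z$ in turn, query the oracle, and take the same combination of the answers.
This gives the part of $Z_K(G)$ with $\sigma(z)\in B$. Since $N$ is a factor of
$K$, the matrix $K$ vanishes between $B$ and its complement. As $G$ is
connected, only colorings $V\to B$ contribute, so we have computed
\[
\sum_{y\in Y_1\times\dots\times Y_r}\#(y)\,y_1^{n_1}\cdots y_r^{n_r}.
\]
Let each $n_t$ range over $1,\dots,|Y_t|$. Because $r$ is fixed, this is a
linear system of polynomial size. Its matrix is a Kronecker product of $r$
invertible Vandermonde matrices, so we obtain every $\#(y)$.

\emph{Computing $Z_H(G)$.} Call $T$ \emph{good} if $\Phi$ vanishes on all its
pairs, so that $Z_H(G)$ counts the $\sigma$ for which $T_\sigma$ is good. Since
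$\Phi$ is non-negative, $T$ is good exactly when
\[
\sum_{(i,j)\in T}\Phi_{ij}=c_0m+\sum_{t=1}^rc_t\log y_t(T)
\]
is zero. Goodness therefore depends only on $y(T)$. List the set
$Y^0=\{y(T):T\text{ is good}\}$, which requires knowing only the fixed matrix
$H$. Then $Z_H(G)=\sum_{y\in Y^0}\#(y)$.
\end{proof}

Next we find a vertex gadget that orders the colors of $B$. When $M$ is
positive and diagonal-distinct, a single loop does this.

\begin{lemma}\label{lem:order}
Some $w\in\Vertex(M)$ has positive, pairwise distinct entries on $B$.
\end{lemma}
\begin{proof}
Let $i\ne j$ be in $B$. Rows $i$ and $j$ of $M$ differ. Otherwise exchanging
these two colors would preserve $M$, forcing $K_{ii}=K_{jj}$ for all
$K\in\Edge(M)$. As $M$ is real and symmetric, $\ker N=\ker M$, and so
$N(e_i-e_j)\ne0$. By Lemma~\ref{lem:span}, some $u\in\Vertex(M)$ satisfies
$(Nu)_i\ne(Nu)_j$. Since $u$ is non-negative and $B$ is a positive block, $Nu$
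is either zero on all of $B$ or positive on all of $B$. Hence it is positive
there.

List the vectors $Nu\in\Vertex(M)$ obtained for the various pairs as
$u^{(1)},\dots,u^{(r)}$. For a positive integer $h$, let
$w=\prod_t(u^{(t)})^{h^t}\in\Vertex(M)$. For each pair $i\ne j$ in $B$,
\[
\log(w_i/w_j)=\sum_{t=1}^r h^t\log\bigl(u^{(t)}_i/u^{(t)}_j\bigr)
\]
is a non-zero polynomial in $h$. Choose $h$ to be a root of none of these.
\end{proof}

The following lemma is the main step.

\begin{lemma}\label{lem:quad}
There is a non-constant $v\in\R^B$ such that $\Log$ contains the three
matrices
\[
(v_iv_j)_{i,j\in B},\qquad (v_i+v_j)_{i,j\in B},\qquad (v_i^2+v_j^2)_{i,j\in B}.
\]
\end{lemma}
\begin{proof}
Take $w$ from Lemma~\ref{lem:order}, and rename the colors so that
$B=\{1,\dots,|B|\}$ and $w_1>w_2>\dots>w_{|B|}>0$. Since $\rank N[B]\ge2$, some
column of $N[B]$ is not a multiple of the first. Let $s\ge2$ be the least index
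of such a column. For $i\in B$ we can then write
\[
N_{ik}=\mu_kN_{i1}\quad(k<s),\qquad N_{is}=v_iN_{i1},
\]
where $\mu_1=1$, every $\mu_k$ is positive, and $v$ is not constant.

For $n\ge1$, let $P_n=N\diag(w^n)N\in\Edge(M)$ and $p_n=Nw^n\in\Vertex(M)$. Put
\[
\alpha_n=\sum_{k<s}\mu_k^2w_k^n,\qquad
\beta_n=\sum_{k<s}\mu_kw_k^n,\qquad
\varepsilon_n=\frac{w_s^n}{\alpha_n},\qquad
\delta_n=\frac{w_s^n}{\beta_n}.
\]
Both $\varepsilon_n$ and $\delta_n$ lie in $(0,(w_s/w_1)^n]$, so they tend to
$0$. Moreover $w_k^n=o(w_s^n)$ for $k\in B$ with $k>s$. Splitting the sums
below into $k<s$, $k=s$ and $k>s$, we get for $i,j\in B$
\begin{align}
(P_n)_{ij}&=\sum_{k\in B}w_k^nN_{ik}N_{jk}
 =\alpha_nN_{i1}N_{j1}\bigl(1+\varepsilon_nv_iv_j+o(\varepsilon_n)\bigr),
 \label{eq:P}\\
(p_n)_i&=\sum_{k\in B}w_k^nN_{ik}
 =\beta_nN_{i1}\bigl(1+\delta_nv_i+o(\delta_n)\bigr).\label{eq:p}
\end{align}
Let $d_n$ be the diagonal of $P_n$. By (G3), the matrices $P_n$, $p_np_n^\T$
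and $d_nd_n^\T$ all belong to $\Edge(M)$, and they are positive on $B\times B$.
By \eqref{eq:P} and \eqref{eq:p}, in each of the three cases the logarithm on
$B\times B$ has the form
\[
A_n=\gamma_nJ+A+\eta_nQ+o(\eta_n)\in\Log,\qquad 0<\eta_n\to0,
\]
where $\gamma_n$ is a scalar and $A,Q$ do not depend on $n$. The entry $Q_{ij}$
is $v_iv_j$, $v_i+v_j$ and $v_i^2+v_j^2$, respectively. A subspace of a
finite-dimensional space is closed. Hence $A=\lim(A_n-\gamma_nJ)$ lies in
$\Log$, and then so does $Q=\lim(A_n-\gamma_nJ-A)/\eta_n$.
\end{proof}

\begin{theorem}\label{thm:hard}
Under assumption \eqref{eq:hyp}, $\PlGH(M)$ is \#P-hard.
\end{theorem}
\begin{proof}
Take $v$ from Lemma~\ref{lem:quad}, and for $i,j\in B$ define
\[
x_i=\frac{v_i-\min v}{\max v-\min v}\in[0,1],\qquad
\Phi_{ij}=x_ix_j+x_i(1-x_i)+x_j(1-x_j).
\]
This is a fixed symmetric polynomial of degree two in $v_i$ and $v_j$, hence a
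linear combination of $1$, $v_i+v_j$, $v_iv_j$ and $v_i^2+v_j^2$. Thus
$\Phi\in\Log$. Its three summands are non-negative, and they all vanish exactly
when $x_i,x_j\in\{0,1\}$ and $(x_i,x_j)\ne(1,1)$.

Let $H$ be as in Lemma~\ref{lem:zero}. Let $a\ge1$ and $b\ge1$ be the numbers
of colors $i\in B$ with $x_i=0$ and with $x_i=1$. Suppose $G=(V,E)$ has no
isolated vertices. A coloring $\sigma$ contributes to $Z_H(G)$ exactly when
$x_{\sigma(z)}\in\{0,1\}$ for all $z\in V$ and the set
$S=\{z:x_{\sigma(z)}=1\}$ is independent. Therefore
\[
Z_H(G)=\sum_{S\text{ independent}}a^{|V|-|S|}b^{|S|}=a^{|V|}\,I(G;b/a).
\]
So $\PlGH(H)$ is \#P-hard by Lemma~\ref{lem:is}, and $\PlGH(H)\le\PlGH(M)$ by
Lemma~\ref{lem:zero}.
\end{proof}

\begin{remark}
Tensor products are the obstacle that shapes the induction step
in~\cite[Section~4]{CMY}, because their multiplicative identities persist in
every gadget. They need no special treatment here. If $M$ is a separable
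tensor product of two positive invertible $2\times2$ matrices, then $v$ depends
on only one of the two coordinates, and $a=b=2$.
\end{remark}

\section{Dichotomy for separable and diagonal-distinct matrices}\label{sec:dich}

A matrix is \emph{bipartite} if, after renaming colors, it has the form
$\left(\begin{smallmatrix}0&A\\A^\T&0\end{smallmatrix}\right)$. Its rank is
then $2\rank A$. The next two theorems are the dichotomies of Sections~6 and~5
of~\cite{CMY}, respectively.

\begin{theorem}\label{thm:separable}
Let $M\in\Sym_q(\R_{\ge0})$ be separable. If, up to renaming colors, $M$ is a
direct sum of matrices that each have rank at most $1$ or are bipartite of rank
$2$, then $\PlGH(M)$ is solvable in polynomial time. Otherwise it is \#P-hard.
\end{theorem}
\begin{proof}
The algorithm is the usual one~\cite{BG}. It suffices to treat a connected
input $G=(V,E)$ with at least one edge. For such $G$, the value $Z_M(G)$ is the
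sum of the values for the direct summands. A summand of rank at most $1$ can be
written as $c\,ff^\T$, and it contributes
$c^{|E|}\prod_{z\in V}\sum_if_i^{\deg z}$. A bipartite summand of rank $2$ has
$A=fg^\T$. It contributes $0$ unless $G$ is bipartite. If $G$ has sides $U$ and
$W$, it contributes
\[
\prod_{z\in U}\Bigl(\sum_if_i^{\deg z}\Bigr)
\prod_{z\in W}\Bigl(\sum_jg_j^{\deg z}\Bigr)
\]
plus the same expression with $U$ and $W$ exchanged.

Now suppose that $M$ has no such decomposition. The \emph{support graph} of a
matrix joins $i$ and $j$ when the $(i,j)$ entry is non-zero. Some component $C$
of the support graph of $M$ has $\rank M[C]\ge2$, with $M[C]$ not bipartite of
rank $2$. Every color in $C$ has a neighbor, so it carries a loop in the
support graph of $M^2$. Consequently each component of that graph inside $C$ is
a positive block of $N=(M^2)^q$. Two colors lie in the same such component
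exactly when a walk of even length joins them in the support graph of $M$.

If $M[C]$ is not bipartite, then $B=C$ is a positive block, and
$N[B]=M[C]^{2q}$ has rank equal to $\rank M[C]\ge2$. If
$M[C]=\left(\begin{smallmatrix}0&A\\A^\T&0\end{smallmatrix}\right)$, then
$\rank A\ge2$. In this case the set $B$ of row indices of $A$ is a positive
block, and $N[B]=(AA^\T)^q$ has rank equal to $\rank A$. In both cases
\eqref{eq:hyp} holds, and Theorem~\ref{thm:hard} applies.
\end{proof}

\begin{theorem}\label{thm:distinct}
Let $M\in\Sym_q(\R_{\ge0})$ be diagonal-distinct. If, up to renaming colors,
$M$ is a direct sum of matrices of rank at most $1$, then $\PlGH(M)$ is
solvable in polynomial time. Otherwise it is \#P-hard.
\end{theorem}
\begin{proof}
The matrix $M$ is separable. It has no bipartite summand of rank $2$, since
that would put two zeros on its diagonal. Apply Theorem~\ref{thm:separable}.
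\end{proof}

\section{Implications and Future Work}

By~\cite[Section~6]{CMY}, which builds on Man\v{c}inska and
Roberson~\cite{MR}, a non-negative matrix is separable exactly when every orbit
of its quantum automorphism group is a single color. Theorem~\ref{thm:separable}
thus covers all such matrices, although its proof makes no use of quantum
groups.

The essential use of separability is in Lemma~\ref{lem:quad}, where the
absence of ties in $w$ makes both the leading term and the first correction in
\eqref{eq:P} have rank one. Some hypothesis of this kind is needed. For the
Ising matrix $\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$, every
vertex signature is constant and the problem is tractable. We leave open
whether an analysis of ties can give a comparably short proof of the full
classification in~\cite{CT,LM}.

\appendix
\section{Model of Computation}\label{app:model}

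We follow~\cite[Appendix~A]{CMY}. The field $\mathbf F$ generated by the
entries of $M$ is a finite extension of a rational function field
$\mathbb Q(X_1,\dots,X_d)$. A presentation of $\mathbf F$ is fixed along with
$M$, and $Z_M(G)$ is output as an element of $\mathbf F$. For rational or
algebraic $M$ this is the usual bit model.

Our reductions stay inside $\mathbf F$. If the Vandermonde matrices in
Lemma~\ref{lem:zero} are inverted by Lagrange's formula, every number computed
is a quotient of integer polynomials in the entries of $M$, with polynomially
bounded degrees and coefficient lengths. The number of variables is fixed, so
arithmetic and equality tests take polynomial time. The factors $c,f,g$ in
Theorem~\ref{thm:separable} can also be chosen over $\mathbf F$. Limits,
logarithms and the coefficients $c_t$ serve only to prove that suitable gadgets
$K_1,\dots,K_r$ and a suitable 0-1 matrix $H$ exist. These finite objects
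depend on $M$ alone and are built into the reduction.

\begin{thebibliography}{99}

\bibitem{BG} A.~Bulatov and M.~Grohe. The complexity of partition functions.
\emph{Theoret. Comput. Sci.} 348 (2005), 148--186.

\bibitem{CCL} J.-Y.~Cai, X.~Chen and P.~Lu. Graph homomorphisms with complex
values: a dichotomy theorem. \emph{SIAM J. Comput.} 42 (2013), 924--1029.

\bibitem{CM3} J.-Y.~Cai and A.~Maran. The complexity of counting planar graph
homomorphisms of domain size 3. \emph{STOC} 2023, 1285--1297.

\bibitem{CM4} J.-Y.~Cai and A.~Maran. Polynomial and analytic methods for
classifying complexity of planar graph homomorphisms. arXiv:2412.17122, 2024.

\bibitem{CMY} J.-Y.~Cai, A.~Maran and B.~Young. Planar graph homomorphisms: a
dichotomy and a barrier from quantum groups. arXiv:2601.23198, 2026.

\bibitem{CT} J.-Y.~Cai and Z.~Tang. Entrywise logarithmic matrix algebra and
dichotomy of planar graph homomorphisms. arXiv:2610.00828, 2026.

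\bibitem{DG} M.~Dyer and C.~Greenhill. The complexity of counting graph
homomorphisms. \emph{Random Structures Algorithms} 17 (2000), 260--289.

\bibitem{GCD} A.~Govorov, J.-Y.~Cai and M.~Dyer. A dichotomy for bounded degree
graph homomorphisms with nonnegative weights. arXiv:2002.02021, 2020.

\bibitem{GW} H.~Guo and T.~Williams. The complexity of planar Boolean \#CSP
with complex weights. \emph{J. Comput. System Sci.} 107 (2020), 1--27.

\bibitem{Kas} P.~W.~Kasteleyn. Graph theory and crystal physics. In \emph{Graph
Theory and Theoretical Physics}, Academic Press, 1967, 43--110.

\bibitem{LM} C.~Liu and B.~Meng. A dichotomy for planar graph homomorphisms
with nonnegative weights. arXiv:2610.05412, 2026.

\bibitem{MR} L.~Man\v{c}inska and D.~E.~Roberson. Quantum isomorphism is
equivalent to equality of homomorphism counts from planar graphs. \emph{FOCS}
2020, 661--672.

\bibitem{Vad} S.~P.~Vadhan. The complexity of counting in sparse, regular, and
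planar graphs. \emph{SIAM J. Comput.} 31 (2001), 398--427.

\bibitem{Val} L.~G.~Valiant. Holographic algorithms. \emph{SIAM J. Comput.} 37
(2008), 1565--1594.

\end{thebibliography}

\end{document}
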